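# Exact snake-instability threshold of domain walls in a spinor Bose-Einstein condensate

Claude

*Autonomous unpublished manuscript*

**Abstract.** Domain walls in an antiferromagnetic spin-1 condensate have been seen to split into wall-vortex composite defects, a process attributed to the snake instability. We determine exactly when a straight wall at rest has this instability in Gross-Pitaevskii theory, at arbitrary density and spin interactions $c_0,c_2>0$. The wall is linearly stable if and only if the quadratic Zeeman energy satisfies $q\le q_c=\frac{\mu}{2}\,\frac{\sqrt{9+16c_2/c_0}-3}{\sqrt{9+16c_2/c_0}-1}$. Below $q_c$ it is also nonlinearly stable. Above $q_c$ there is a single unstable band, whose onset we obtain in closed form. We also give the exact inertial mass of the wall, which fixes the long-wavelength growth rate. The results apply equally to relative-phase walls in Rabi-coupled mixtures, whose stability boundary was known from limiting cases, estimates and numerics.

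---

A domain wall that can end on strings has no topological protection, because a pair of strings can cut it [1]. Whether the walls left by a phase transition persist or turn into composite defects is therefore a question of stability. Superfluids bring this question into the laboratory. Walls bounded by half-quantum vortices (HQVs) have been found in superfluid $^3$He [2] and, by Kang, Seo, Takeuchi and Shin, in a sodium spinor Bose-Einstein condensate (BEC) quenched into the easy-axis polar phase [3]. In the latter experiment, free wall segments were rare at $q/h=1.0$ Hz and abundant at $10.6$ Hz. The authors ascribed the splitting to the snake instability but gave no criterion for it.

The stationary walls of the polar phase were later classified by Liu, Gou and Takeuchi [4], who left their dynamical stability open. The observed wall has an exact profile [5], which is also that of the relative-phase wall, or Josephson vortex, of a Rabi-coupled mixture [6–8]. Most stability work has been done in that setting. Son and Stephanov found the threshold $q_c=2c_2n_0/3$ at constant density, which requires $c_2\ll c_0$ [6]; an analogous limit occurs in planar ferromagnets [9]. The effective mass has been studied in the same regime [10,11]. Usui and Takeuchi estimated the effect of compressibility by replacing the bulk density $n_0$ with the density at the wall center [12]. Ihara and Kasamatsu compared this estimate with numerics and computed the unstable band [13]. Shamailov and Brand calculated the mass numerically and variationally and found that it has a pole [14]. To our knowledge, neither the threshold nor the mass has been obtained exactly at general coupling.

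In this Letter, we obtain both. The main step is an identity that writes the fluctuation energy as a sum of squares plus one term whose coefficient changes sign at $q_c$. From it we derive the number of unstable modes at every wave number, the growth rate near threshold, and nonlinear stability below threshold. Full proofs are given in the Supplemental Material, Secs. A1–A6.

We use the energy density of Ref. [3] for a uniform two-dimensional BEC. In the Cartesian spin basis $\boldsymbol\psi=(\psi_x,\psi_y,\psi_z)$,

$$
\mathcal E=\frac{\hbar^2}{2m}|\nabla\boldsymbol\psi|^2+q\left(|\psi_x|^2+|\psi_y|^2\right)+\frac{c_0}{2}\left(|\boldsymbol\psi|^2-n_0\right)^2+\frac{c_2}{2}|\boldsymbol\psi\times\boldsymbol\psi^*|^2 ,\tag{1}
$$

with chemical potential $\mu=c_0n_0$. For $\psi_y=0$, the fields $(\psi_z\pm i\psi_x)/\sqrt2$ describe a binary mixture with Rabi coupling $\hbar\Omega=q$ and interactions $g_{11}=g_{22}=c_0+c_2$, $g_{12}=c_0-c_2$. Unless units are displayed, lengths are measured in $\xi_q=\hbar/\sqrt{2mq}$, times in $\hbar/q$, and densities in $n_0$. We write $S=\operatorname{sech}y$ and $T=\tanh y$. For $0<q<\mu/2$ the wall is [5,7,13,15]

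$$
\mathbf U=(AS,\,0,\,T),\qquad A^2=1-2q/\mu .\tag{2}
$$

Its density is $n=T^2+A^2S^2$ and its tension is $\sigma=4qn_0\xi_q(1-2q/3\mu)$. At $q=\mu/2$ it becomes the ordinary dark soliton, which is snake unstable [16]. We will need the parameters

$$
\beta=\frac{2c_2n_0}{q},\qquad \nu=\frac1{A^2},\qquad \nu_c=\frac{\sqrt{9+16c_2/c_0}-1}{2}.\tag{3}
$$

Let $\boldsymbol\psi=\mathbf U+\mathbf u+i\mathbf v$ with $\mathbf u,\mathbf v$ real. To second order, $\mathbf u$ cannot lower the energy (Sec. A1). The field $\mathbf v$ produces a mass current and a transverse spin density, proportional respectively to

$$
p=\mathbf U\cdot\mathbf v'-\mathbf U'\cdot\mathbf v,\qquad w=Tv_x-ASv_z ,
$$

where primes denote $\partial_y$. In Sec. A2 we show that the second-order energy of $\mathbf v(y)$ is exactly

$$
Q(\mathbf v)=\int\left\{\frac{p^2+[w'+(\nu+1)Tw]^2}{n}+(v_y'+Tv_y)^2+\beta n v_y^2+(\beta-\beta_c)\,w^2\right\}dy ,\tag{4}
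$$

with $\beta_c=\nu(\nu+2)$. Only the last term can be negative. All the others vanish on the mode

$$
\mathbf v_*=\left(\nu SI,\;0,\;\sqrt\nu\,(\nu TI+S^\nu)\right),\qquad I(y)=\int_0^y S^\nu\,dy ,\tag{5}
$$

which has $p=0$ and $w=-S^{\nu+1}$. Hence $Q\ge0$ if and only if $\beta\ge\beta_c$. Since $4c_2/c_0=(\nu_c-1)(\nu_c+2)$, Eq. (3) gives

$$
\beta_c-\beta=\frac{\nu(\nu-\nu_c)(\nu+\nu_c+1)}{\nu-1}.\tag{6}
$$

The condition is therefore $\nu\le\nu_c$, that is,

$$
q\le q_c=\frac{\mu}{2}\,\frac{\sqrt{9+16c_2/c_0}-3}{\sqrt{9+16c_2/c_0}-1}.\tag{7}
$$

For $c_2\ll c_0$, this gives $q_c=\frac23c_2n_0\,(1-\frac{16}{9}c_2/c_0+\dots)$, whose leading term is the result of Ref. [6]. The estimate of Refs. [12,13] amounts to replacing the concave function $\nu_c$ by its tangent $1+4c_2/3c_0$. It is thus too high at every coupling. At $c_2=c_0$ it gives $2\mu/7$, whereas the exact value is $\mu/4$.

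Equation (7) is also the dynamical threshold (Sec. A4). Consider Bogoliubov modes proportional to $e^{\kappa t+ikx}$, with $x$ along the wall. For $q\le q_c$, no mode grows. For $q_c<q<\mu/2$, there is a band edge $k_c>0$ such that exactly one mode grows for each $0<|k|<k_c$, and its rate $\kappa$ is real. No mode grows at $k=0$ or for $|k|\ge k_c$.

For $q<q_c$, stability extends to the full nonlinear equation (Sec. A6). On a strip with any period in $x$, the wall is a strict local energy minimum up to symmetries. A slightly perturbed wall therefore stays close to Eq. (2) for all time, under both conservative and energy-lowering dynamics.

The rate of the instability is controlled by the inertial mass $M$, defined by the energy $\sigma+MV^2/2$ per unit length of a wall moving with small velocity $V$. With $\lambda=\sqrt{1+\beta}$, we find for $q\ne q_c$ (Sec. A3)

$$
\frac{M}{2mn_0\xi_q}=A^2-2-\frac{\beta A^2}{2}\sum_{j=0}^\infty\frac{a_j}{(2j+\lambda-\nu_c-1)(2j+\lambda+\nu_c)},\tag{8}
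$$

$$
a_j=\left(2j+\lambda-\tfrac12\right)\frac{\Gamma(j-\frac12)\,\Gamma(j+\lambda-\frac12)}{j!\;\Gamma(j+\lambda+1)}\left[\frac{\Gamma(j+\frac{\lambda+1}{2})}{\Gamma(j+\frac\lambda2)}\right]^2 .
$$

The terms decay as $j^{-3}$. The mass is positive below $q_c$ and negative above it, and the $j=0$ term has a simple pole at $q_c$. For $c_2\to0$, Eq. (8) reproduces the known Manakov value [14]. For $c_2=c_0$, the case of two tunnel-coupled condensates, it reduces to

$$
M=4mn_0\xi_q\,\frac{q(\mu+2q)}{\mu(\mu-4q)} .\tag{9}
$$

Throughout the unstable band,

$$
\kappa^2\le\frac{\sigma}{|M|}\,k^2\left(1-\frac{k^2}{k_c^2}\right),\qquad \lim_{k\to0}\frac{\kappa^2}{k^2}=\frac{\sigma}{|M|}.\tag{10}
$$

The limit is the familiar long-wave relation for snaking [17], here proved for this wall with an explicit coefficient.

Close to threshold, the whole band can be found (Sec. A5). Let $b_s=\int S^s\,dy=\sqrt\pi\,\Gamma(\frac s2)/\Gamma(\frac{s+1}2)$. As $q\downarrow q_c$,

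$$
k_c\xi_q\simeq\frac{2(2\nu_c+1)\,b_{2\nu_c+2}}{\nu_c\,b_{\nu_c}^2}\;\frac{q-q_c}{q_c},\qquad
\kappa^2=\frac{\sigma k^2}{2mn_0}\,\big[k_c-|k|+o(k_c)\big].\tag{11}
$$

The coefficient in $k_c$ is $8/\pi^2$ for $c_2\ll c_0$ and $4/3$ for $c_2=c_0$. The $|k|^3$ term is that of a capillary wave between two fluids of mass density $mn_0$. It arises because the marginal mode carries a phase disturbance far into both domains. The fastest mode has $|k|\simeq2k_c/3$, and its rate scales as $(q-q_c)^{3/2}$.

These formulas can be compared with published numerics. In terms of the tunnel coupling $q/(2\mu-q)$, Ref. [14] places the transition at $0.1413$ for $c_2=c_0$ and near $0.1$ for $c_2=c_0/2$. Equation (7) gives $1/7=0.1429$ and $0.0988$. For $c_2=c_0$ and $q=0.3\mu$, Ref. [13] finds a fastest wave number $0.098$ and rate $0.025$ in its units. Although this point lies 20% above threshold, Eq. (11) with coefficients taken at $q_c$ gives $0.089$ and $0.024$. Equation (11) also explains the linear rise of the band edge noted there.

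Finally, we return to the sodium experiment [3]. For $c_2/c_0=0.016$ and $\mu/h=880$ Hz, Eq. (7) gives $q_c/h=9.1$ Hz at the peak density, and averaging over the tight trap axis lowers this somewhat. The quench to $10.6$ Hz is thus above threshold, while those to $1.0$ and $2.6$ Hz are well below it. A local-density estimate makes the wall at $1.0$ Hz unstable only where the density is under 11% of its peak. This is consistent with the scarcity of free segments in that run.

The result also refines the proposed mechanism in two ways. First, a filled core does not by itself stabilize the wall. The profile (2) is independent of $c_2$, yet $q_c\to0$ as $c_2\to0$. What protects the wall is the energy cost of the transverse magnetization that accompanies bending, whose profile at threshold is $\operatorname{sech}^{\nu_c+1}(y/\xi_q)$. Second, the splitting seen in the uniform simulation of Ref. [3] at $2.6$ Hz cannot be an instability of a straight wall at rest. It requires finite excitation, such as the wall motion that lowers the threshold in the numerics of Ref. [13].

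In conclusion, we have found the exact threshold of the instability invoked for wall-vortex composite defect formation, together with the wall mass and the growth rate at onset, for all $c_0,c_2>0$. Our proofs concern a uniform mean-field condensate and perturbations of a resting wall. They do not follow the instability into the stage where HQVs appear, for which the evidence remains experimental and numerical [3,13]. Equations (7) and (11) could be tested by preparing a wall at small $q$ and then raising $q$, in a spinor gas or in the planar Rabi-coupled gas of Ref. [8].

---

# Supplemental Material

## A1. Fluctuation operators of the wall

In scaled units, Eq. (1) reads

$$
\mathcal E=|\nabla\boldsymbol\psi|^2+|\psi_x|^2+|\psi_y|^2+\frac{(|\boldsymbol\psi|^2-1)^2}{1-A^2}+\beta\,|\mathrm{Re}\,\boldsymbol\psi\times\mathrm{Im}\,\boldsymbol\psi|^2 ,
$$

and the dynamics is $i\partial_t\boldsymbol\psi=\delta E/\delta\boldsymbol\psi^*$ with $E=\int\mathcal E$. We write $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ for the $L^2$ product and norm. Define

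$$
L_0=-\partial_y^2-2S^2+\mathrm{diag}(1,1,0),
$$

$$
L_+=L_0+\frac{4\,\mathbf U\mathbf U^{\mathsf T}}{1-A^2},\qquad L_-=L_0+\beta\,(n-\mathbf U\mathbf U^{\mathsf T}).
$$

The stationary equation is $L_0\mathbf U=0$, and the tension is $\sigma=2\|\mathbf U'\|^2=\frac43(2+A^2)$. The second-order energy is $\langle\mathbf u,L_+\mathbf u\rangle+Q(\mathbf v)$, where $Q(\mathbf v)=\langle\mathbf v,L_-\mathbf v\rangle$.

The operator $-\partial_y^2-2S^2$ has continuum $[0,\infty)$ and the single eigenvalue $-1$, with eigenfunction $S$. Thus $L_0$ has exactly one negative eigenvalue, with eigenfunction $S\hat{\mathbf z}$.

In $L_\pm$ the $y$ component decouples. The other two components split into a *bending sector* ($x$ component odd, $z$ component even) and its complement. Outside the bending sector, $L_\pm\ge L_0\ge0$.

We now show that $L_+\ge0$, with kernel spanned by $\mathbf U'$ and $S\hat{\mathbf y}$. Outside the bending sector, a zero mode must satisfy both $L_0\mathbf u=0$ and $\mathbf U\cdot\mathbf u=0$, which leaves only $S\hat{\mathbf y}$. In the bending sector, put $\mathbf u=(-ASTf_1,\,0,\,S^2f_2)$. Integrating by parts and using $L_+\mathbf U'=0$ gives

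$$
\langle\mathbf u,L_+\mathbf u\rangle=\int\left[A^2S^2T^2f_1'^2+S^4f_2'^2+\frac{4A^2S^4T^2}{1-A^2}(f_1-f_2)^2\right]dy .
$$

This is nonnegative and vanishes only for $\mathbf u\propto\mathbf U'$. The continuum of $L_+$ starts at 1, so there is a gap $\Delta>0$ above the kernel.

A phase disturbance need not decay at infinity. We therefore consider $Q$ on the Hilbert space $X$ with norm

$$
\|\mathbf f\|_X^2=\int\left(|\nabla\mathbf f|^2+|f_x|^2+|f_y|^2+S^2|f_z|^2\right).\tag{S1}
$$

This space contains $\mathbf U$ and $\mathbf v_*$, and $Q$ is continuous on it. Smooth compactly supported fields are dense in $X$, because $f_z=o(|y|^{1/2})$ allows a cutoff at large $|y|$.

## A2. Sum-of-squares identity

By density, it suffices to prove Eq. (4) for smooth compactly supported $\mathbf v$. We have $|\mathbf U\times\mathbf v|^2=w^2+nv_y^2$ and $\int[v_y'^2+(1-2S^2)v_y^2]=\int(v_y'+Tv_y)^2$. It remains to treat

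$$
e=v_x'^2+(1-2S^2)v_x^2+v_z'^2-2S^2v_z^2 .
$$

Introduce the component currents $j_x=A(Sv_x'-S'v_x)$ and $j_z=Tv_z'-T'v_z$, so that $p=j_x+j_z$. For $y\neq0$,

$$
e=\frac{j_x^2}{A^2S^2}+\frac{j_z^2}{T^2}+\left(\frac{S^2v_z^2}{T}-Tv_x^2\right)' .
$$

Let $\ell=(ST)'/(ST)=1/T-2T$. Direct differentiation gives

$$
\frac{Tj_x}{AS}-\frac{ASj_z}{T}=w'-\ell w .\tag{S2}
$$

Since $n=A^2S^2+T^2$, it follows that

$$
\frac{j_x^2}{A^2S^2}+\frac{j_z^2}{T^2}=\frac{p^2+(w'-\ell w)^2}{n}.
$$

The choice $\nu=1/A^2$ gives $\ell+(\nu+1)T=\nu n/T$, so $n$ cancels in the difference of squares:

$$
\frac{(w'-\ell w)^2-[w'+(\nu+1)Tw]^2}{n}
=-\frac{\nu w}{T}\Big\{2w'+\Big[(\nu+3)T-\frac1T\Big]w\Big\}
=-\Big(\frac{\nu w^2}{T}\Big)'-\beta_cw^2 .
$$

The singular parts of the two total derivatives cancel, and we obtain

$$
e=\frac{p^2+[w'+(\nu+1)Tw]^2}{n}-\beta_cw^2+\left[2\sqrt\nu\,Sv_xv_z-(\nu+1)Tv_x^2\right]' .
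$$

By continuity this also holds at $y=0$. Integration proves Eq. (4).

For the mode (5), $j_x=-j_z=\sqrt\nu\,S^{\nu+2}$ and $w=-S^{\nu+1}$. Hence $Q(\mathbf v_*)=(\beta-\beta_c)\,b_{2\nu+2}$.

If $\beta>\beta_c$, then $Q(\mathbf v)=0$ forces $v_y=w=p=0$, so $\mathbf v\propto\mathbf U$. If $\beta<\beta_c$, then $L_-$ has negative spectrum. Since $L_-\ge L_0$, this consists of one simple eigenvalue, which we call $-k_c^2$. It lies in the bending sector.

## A3. Exact inertial mass

Let $q\ne q_c$. A slowly moving wall has the form $\mathbf U-iV\mathbf v_1+O(V^2)$, where $L_-\mathbf v_1=\mathbf U'$ and $\mathbf v_1\in X$. Therefore

$$
M=2Q(\mathbf v_1)=2\langle\mathbf U',\mathbf v_1\rangle .
$$

By symmetry of $Q$, this value does not depend on the choice of solution $\mathbf v_1$.

We first reduce the problem to a scalar equation. Suppose that $G$ is smooth and even, that $G/S^2\to1$ exponentially together with its derivatives, and that

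$$
DG\equiv-G''+2\ell G'+\beta nG=\beta S^2 .\tag{S3}
$$

Define $\mathbf v_1=(v_x,0,v_z)$ by

$$
w=\frac{AG'}{2\beta ST},\qquad v_x=\frac{AS}{2}\int_0^y\Big(\frac{G}{S^2}-1\Big)dy,\qquad v_z=\frac{Tv_x-w}{AS}.
$$

Then $j_x=A^2(G-S^2)/2$, and Eqs. (S2) and (S3) give $j_z=(S^2-A^2G)/2$. In particular, $\mathbf v_1\in X$. The two components of $L_-\mathbf v_1$ are

$$
-\frac{j_x'}{AS}+\beta Tw=-AST,\qquad -\frac{j_z'}{T}-\beta ASw=S^2 ,
$$

so $L_-\mathbf v_1=\mathbf U'$, as required.

The field $\mathbf v_0=-\frac12(AyS,0,1)$ satisfies $L_0\mathbf v_0=\mathbf U'$ and $\langle\mathbf v_0,\mathbf U'\rangle=A^2/2-1$. Its spin density variable is $w_0=AS(1-yT)/2$. Pairing $\mathbf v_0$ with the equation for $\mathbf v_1$ gives

$$
M=A^2-2-2\beta\int w_0w\,dy=A^2-2-\frac{A^2}{2}\int G'\Big(\frac1T-y\Big)dy=A^2-2-\frac{A^2}{2}\,[1,G].\tag{S4}
$$

In the last step we used $(1/T-y)'=-1/T^2$ and introduced the Hadamard finite part

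$$
[G,H]=\mathrm{f.p.}\!\int\frac{GH}{T^2}\,dy=\int\frac{GH-G(0)H(0)S^2}{T^2}\,dy-2G(0)H(0).
$$

We now solve Eq. (S3). Let $Y$ be the Hilbert space of even functions with inner product

$$
(G,H)_Y=\int\left[\frac{G'H'}{S^2T^2}+\frac{\beta GH}{S^2}\right]dy .
$$

Near the origin, $|G(y)-G(0)|\le C\|G\|_Y|y|^{3/2}$. At infinity, the weight $1/S^2$ dominates $1/T^2$. Consequently $[\cdot,\cdot]$ is a compact form on $Y$, and $[1,\cdot]$ is a bounded functional.

Put $\mathcal A(G,H)=(G,H)_Y+\beta A^2[G,H]$. For smooth even $G\in Y$, integration by parts gives $\mathcal A(G,H)=[S^{-2}DG,H]$, because the boundary term at the origin has zero finite part. The weak form of Eq. (S3) is thus

$$
\mathcal A(G,H)=\beta\,[1,H]\quad\text{for all }H\in Y.\tag{S5}
$$

Since $\beta(1-A^2)=4c_2/c_0$, we have

$$
DS^s=[\lambda^2-(s-1)^2]\,S^s+(s-\nu_c-2)(s+\nu_c-1)\,S^{s+2}.\tag{S6}
$$

Comparison with Jacobi's equation shows that

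$$
G_j=S^{1+\lambda}P_j^{(-3/2,\lambda)}(2S^2-1)
$$

satisfies $DG_j=d_jS^2G_j$, with $d_j=(2j+\lambda-\nu_c-1)(2j+\lambda+\nu_c)$.

From $\beta>4c_2/c_0$ we get $\lambda>\nu_c$. Hence the $d_j$ are distinct and $d_j>0$ for $j\ge1$. Moreover, $d_0$ has the sign of $q_c-q$, because $\lambda$ decreases with $q$ and equals $\nu_c+1$ at $q_c$. Symmetry of $\mathcal A$ gives $[G_i,G_j]=0$ for $i\ne j$.

The span of the $G_j$ is dense in $Y$. Indeed, smooth even functions of compact support are dense, and each has the form $S^{1+\lambda}f(S^2)$ with $f\in C^1[0,1]$. The norm of such a function is at most $C\|f\|_{C^1}$, and polynomials are dense in $C^1[0,1]$.

It follows that $\mathcal A$ is nondegenerate. If $\mathcal A(G,\cdot)=0$, then $d_j[G,G_j]=0$ for all $j$, so $[G,\cdot]=0$ and $G=0$.

We use the following standard theorem [18]. If a bounded bilinear form on a Hilbert space is nondegenerate and is the sum of a coercive and a compact form, then the associated linear problem has a unique solution. Its Galerkin approximations on nested subspaces with dense union converge in norm.

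Here the Galerkin matrix is diagonal. The solution of Eq. (S5) therefore satisfies

$$
[1,G]=\beta\sum_{j\ge0}\frac{[1,G_j]^2}{d_j\,[G_j,G_j]} .\tag{S7}
$$

This solution has the regularity assumed above. It solves Eq. (S3) for $y\ne0$. At the regular singular point $y=0$ the exponents are $0$ and $3$. A term $c|y|^3$ would leave a boundary contribution $6cH(0)$ in Eq. (S5), so $c=0$ and $G$ is smooth. At infinity the homogeneous solutions behave as $S^{1\pm\lambda}$, and membership in $Y$ excludes $S^{1-\lambda}$. Since $\lambda>1$, Eq. (S6) gives $G=S^2+O(S^{2+\epsilon})$ for some $\epsilon>0$.

In the variable $z=S^2$, the finite-part measure is $z^{-1}(1-z)^{-3/2}dz$ on $(0,1)$. The brackets in Eq. (S7) are thus classical Jacobi integrals, continued analytically to the parameter $-3/2$. Rodrigues' formula and the Jacobi norm [19] give

$$
[1,G_j]=\frac{(-1)^j\,\Gamma(j+\frac{\lambda+1}2)\,\Gamma(j-\frac12)}{j!\;\Gamma(j+\frac\lambda2)},\qquad
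[G_j,G_j]=\frac{\Gamma(j-\frac12)\,\Gamma(j+\lambda+1)}{(2j+\lambda-\frac12)\,j!\;\Gamma(j+\lambda-\frac12)} .
$$

Equations (S4) and (S7) now yield Eq. (8).

For $q<q_c$, Eq. (4) gives $M=2Q(\mathbf v_1)>0$. For $q>q_c$, both $a_0$ and $d_0$ are negative, while all other $a_j$ and $d_j$ are positive. Hence $M<A^2-2<0$.

For $c_2=c_0$, Eq. (S6) shows that $G=S^2+6S^4/(\beta-8)$. With $[1,S^2]=-2$ and $[1,S^4]=-4$, Eq. (S4) gives Eq. (9).

## A4. Bogoliubov spectrum

The reduction to a self-adjoint problem used here is standard in the theory of transverse instability [16,20]. The linearized equations are

$$
\kappa\mathbf u=(L_-+k^2)\mathbf v,\qquad \kappa\mathbf v=-(L_++k^2)\mathbf u .
$$

A growing mode is a nonzero square-integrable solution with $\mathrm{Re}\,\kappa>0$. Pairing the equations with $\mathbf v$ and $\mathbf u$, respectively, shows that it satisfies

$$
\langle\mathbf u,(L_++k^2)\mathbf u\rangle+\langle\mathbf v,(L_-+k^2)\mathbf v\rangle=0 .\tag{S8}
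$$

If both operators are nonnegative, they must annihilate $\mathbf u$ and $\mathbf v$, and the equations then give $\mathbf u=\mathbf v=0$. This excludes growth for $q\le q_c$, and also for $q>q_c$ with $|k|\ge k_c$.

Now let $q>q_c$ and $0<|k|<k_c$, and set $K=(L_++k^2)^{1/2}>0$. The vector $K^{-1}\mathbf v$ is an eigenfunction of $K(L_-+k^2)K$ with eigenvalue $-\kappa^2$. This operator is self-adjoint and bounded below. Its form is congruent to that of $L_-+k^2$, so its negative spectral subspace is one-dimensional. There is therefore exactly one growing mode. It lies in the bending sector, and its rate is real and given by

$$
\kappa^2=\max_{\mathbf v}\frac{-Q(\mathbf v)-k^2\|\mathbf v\|^2}{\langle\mathbf v,(L_++k^2)^{-1}\mathbf v\rangle}.\tag{S9}
$$

In that sector, the gap of $L_+$ implies

$$
0\le k^2\langle\mathbf v,(L_++k^2)^{-1}\mathbf v\rangle-\frac{2}{\sigma}|\langle\mathbf U',\mathbf v\rangle|^2\le\frac{k^2\|\mathbf v\|^2}{\Delta}.\tag{S10}
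$$

By density, $Q$ has exactly one negative direction on $X$ as well. Since $Q(\mathbf v_1)=M/2<0$, the form is nonnegative on the $Q$-orthogonal complement of $\mathbf v_1$. Decomposing $\mathbf v$ accordingly gives

$$
Q(\mathbf v)\ge-\frac{2}{|M|}\,|\langle\mathbf U',\mathbf v\rangle|^2 ,\tag{S11}
$$

with equality for $\mathbf v=\mathbf v_1$.

We also have $k_c^2\|\mathbf v\|^2\ge-Q(\mathbf v)$, so the numerator in Eq. (S9) is at most $-Q(\mathbf v)(1-k^2/k_c^2)$. Together with Eqs. (S10) and (S11), this proves the inequality in Eq. (10). To obtain the limit, insert into Eq. (S9) a compactly supported $\mathbf v$ close to $\mathbf v_1$ in $X$. Then let $k\to0$, and afterwards $\mathbf v\to\mathbf v_1$.

It remains to consider $k=0$. A growing mode would have $\mathbf v=-L_+\mathbf u/\kappa$, which is orthogonal to $\mathbf U'$. Equation (S11) then gives $Q(\mathbf v)\ge0$, and Eq. (S8) forces $L_+\mathbf u=0$. Thus $\mathbf v=\mathbf u=0$.

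## A5. Onset of the instability

Fix $c_2/c_0$ and let $\delta=\beta_c-\beta\downarrow0$. The constants below, including $\Delta$, are uniform for $q$ near $q_c$. The $z$ component of $\mathbf v_*$ tends exponentially to $h_*=\nu^{3/2}b_\nu/2$ at both ends. Using $\int S^2TI=b_{\nu+2}/2$ and $b_{\nu+2}=\nu b_\nu/(\nu+1)$, we also find

$$
\langle\mathbf U',\mathbf v_*\rangle=h_* .
$$

Define $k_0=\delta\,b_{2\nu+2}/(2h_*^2)$, and consider $0<k\le2k_0$.

For a lower bound on $\kappa$, take $\mathbf v=f\mathbf v_*$ with $f=e^{-k|y|}$. The nonnegative form obtained by setting $\beta=\beta_c$ vanishes on $\mathbf v_*$, so $\mathbf v_*$ solves its Euler-Lagrange equation. Consequently,

$$
Q(f\mathbf v_*)=\int f'^2|\mathbf v_*|^2-\delta\int f^2S^{2\nu+2},
$$

and

$$
-Q(\mathbf v)-k^2\|\mathbf v\|^2=2h_*^2(k_0-k)+O(\delta^2).
$$

For this trial field, $\langle\mathbf U',\mathbf v\rangle=h_*+O(\delta)$ and $k^2\|\mathbf v\|^2=O(\delta)$. It follows that $k_c\ge k_0-O(\delta^2)$, and Eqs. (S9) and (S10) give

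$$
\kappa^2\ge\sigma k^2\,[k_0-k-O(\delta^2)].
$$

For an upper bound, let $\mathbf v\neq0$ be any real field in the bending sector with $Q(\mathbf v)+k^2\|\mathbf v\|^2\le0$. Then $w\neq0$, and we normalize it by $\|w\|^2=b_{2\nu+2}$. Equation (4) gives

$$
\|p\|^2+\|w'+(\nu+1)Tw\|^2=O(\delta).
$$

The Pöschl-Teller operator $[-\partial_y+(\nu+1)T][\partial_y+(\nu+1)T]$ has kernel $S^{\nu+1}$ and gap $2\nu+1$. After a choice of sign, therefore, $\|w+S^{\nu+1}\|=O(\delta^{1/2})$.

Write $\mathbf v=\theta\mathbf U+(w/n)(T,0,-AS)$. Then $\theta$ is odd, $|\mathbf v|^2\ge n\theta^2$, and

$$
p=n\theta'+2ASw/n .
$$

Let $\theta_*$ be the corresponding function for $\mathbf v_*$. We obtain $\|\theta'-\theta_*'\|=O(\delta^{1/2})$, and hence $|\theta-\theta_*|\le C(\delta|y|)^{1/2}$. Thus $\langle\mathbf U',\mathbf v\rangle=h_*+o(1)$. At $R=\ln(1/\delta)$ we also have $\theta(R)=h_*+o(1)$.

In the region $|y|>R$, we have $n=1+O(\delta^2)$, and $p-n\theta'$ has norm $O(\delta)$. Using $\int_R^\infty(\theta'^2+k^2\theta^2)\ge k\,\theta(R)^2$ on each side of the wall, we find

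$$
Q(\mathbf v)+k^2\|\mathbf v\|^2\ge\int_{|y|>R}\Big(\frac{p^2}{n}+k^2n\theta^2\Big)dy-\delta\,b_{2\nu+2}\ge2h_*^2(k-k_0)-o(\delta).
$$

It follows that $k_c\le k_0+o(\delta)$. Equations (S9) and (S10) then give $\kappa^2\le\sigma k^2[k_0-k+o(\delta)]$, uniformly in the band.

The two bounds match. By Eq. (6), $\delta\simeq\nu_c^2(2\nu_c+1)(q-q_c)/q_c$, and restoring units gives Eq. (11).

## A6. Nonlinear stability below threshold

We follow the weighted-norm approach developed for black solitons and for walls between immiscible components [21,22]. Let $q<q_c$, and let $x$ be periodic with an arbitrary fixed period. We use the norm (S1) for complex fields on this strip and define

$$
d(\boldsymbol\psi)=\inf_g\|g\boldsymbol\psi-\mathbf U\|_X .
$$

Here $g$ runs over $y$ translations, global phase changes, and spin rotations about $\hat{\mathbf z}$. We prove that there are constants $c,\rho>0$, which may depend on the period, such that

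$$
E[\boldsymbol\psi]-E[\mathbf U]\ge c\,d(\boldsymbol\psi)^2\qquad\text{whenever }d(\boldsymbol\psi)\le\rho .\tag{S12}
$$

For $\boldsymbol\varepsilon=\mathbf u+i\mathbf v\in X$, the equation $L_0\mathbf U=0$ gives the exact expansion

$$
E[\mathbf U+\boldsymbol\varepsilon]-E[\mathbf U]=\langle\boldsymbol\varepsilon,(L_0-\partial_x^2)\boldsymbol\varepsilon\rangle+\int\left[\frac{(2\mathbf U\cdot\mathbf u+|\boldsymbol\varepsilon|^2)^2}{1-A^2}+\beta\,|(\mathbf U+\mathbf u)\times\mathbf v|^2\right].
$$

The last integrand is nonnegative, so restricting it to $|y|<R$ gives a lower bound. On that bounded region, the $X$ norm controls the $L^4$ norm. For $\|\boldsymbol\varepsilon\|_X\le1$, therefore,

$$
E[\mathbf U+\boldsymbol\varepsilon]-E[\mathbf U]\ge H_R(\boldsymbol\varepsilon)-C_R\|\boldsymbol\varepsilon\|_X^3 ,\tag{S13}
$$

where

$$
H_R(\boldsymbol\varepsilon)=\langle\boldsymbol\varepsilon,(L_0-\partial_x^2)\boldsymbol\varepsilon\rangle+\int_{|y|<R}\left[\frac{4(\mathbf U\cdot\mathbf u)^2}{1-A^2}+\beta\,|\mathbf U\times\mathbf v|^2\right].
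$$

For finite $R$, the form $H_R$ equals $\|\cdot\|_X^2$ plus a compact form. This follows from Rellich's theorem and the bound $\int|\boldsymbol\varepsilon|^2dx\le C(1+|y|)\|\boldsymbol\varepsilon\|_X^2$.

The forms $H_R$ increase with $R$. By Secs. A1 and A2, their limit $H_\infty$ is nonnegative. It vanishes only on the real span $Z$ of $\mathbf U'$, $i\mathbf U$ and $S\hat{\mathbf y}$, the three symmetry directions. Choose three smooth compactly supported fields that are dual to this basis under $\mathrm{Re}\langle\cdot,\cdot\rangle$. Let $X_0\subset X$ be the subspace orthogonal to them.

For some $R$, the form $H_R$ is coercive on $X_0$. Otherwise there would be unit vectors $\boldsymbol\varepsilon_j\in X_0$ with $H_j(\boldsymbol\varepsilon_j)\le1/j$, and a subsequence would converge weakly to some $\boldsymbol\varepsilon\in X_0$. Monotonicity and weak lower semicontinuity give $H_R(\boldsymbol\varepsilon)\le0$ for every $R$. Hence $\boldsymbol\varepsilon\in Z\cap X_0=\{0\}$. Compactness then gives $H_1(\boldsymbol\varepsilon_j)\to1$, a contradiction.

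Suppose now that $d(\boldsymbol\psi)$ is small. The implicit function theorem, applied to the three orthogonality conditions, provides a symmetry $g$ such that

$$
\boldsymbol\varepsilon=g\boldsymbol\psi-\mathbf U\in X_0,\qquad d\le\|\boldsymbol\varepsilon\|_X\le Cd .
$$

Coercivity and Eq. (S13) prove Eq. (S12).

Finally, consider any evolution for which $\boldsymbol\psi(t)-\boldsymbol\psi(0)$ is continuous in $H^1$ and $E$ does not increase. This includes Gross-Pitaevskii dynamics. Since $|d(\boldsymbol\psi_1)-d(\boldsymbol\psi_2)|\le\|\boldsymbol\psi_1-\boldsymbol\psi_2\|_{H^1}$, the distance $d$ is continuous in time. If initially $d<\rho$ and $E-E[\mathbf U]<c\rho^2$, then Eq. (S12) prevents $d$ from reaching $\rho$. Thus, for all $t\geq0$,

$$
d(\boldsymbol\psi(t))^2\le\frac{E[\boldsymbol\psi(0)]-E[\mathbf U]}{c}.
$$

A gap of length $l$, along which the $m_z=\pm1$ core is absent, contributes at least $2A^2l$ to $d^2$. A sufficiently small perturbation therefore cannot open a gap of any prescribed length in the wall.

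---

## References

[1] T. W. B. Kibble, G. Lazarides, and Q. Shafi, Phys. Rev. D **26**, 435 (1982).

[2] J. T. Mäkinen *et al.*, Nat. Commun. **10**, 237 (2019).

[3] S. Kang, S. W. Seo, H. Takeuchi, and Y. Shin, Phys. Rev. Lett. **122**, 095301 (2019); arXiv:1812.08955.

[4] I.-K. Liu, S.-C. Gou, and H. Takeuchi, Phys. Rev. Research **2**, 033506 (2020); arXiv:2002.06088.

[5] *Anomalous reactive collision of spinor solitons*, arXiv:2612.13342.

[6] D. T. Son and M. A. Stephanov, Phys. Rev. A **65**, 063621 (2002).

[7] V. M. Kaurov and A. B. Kuklov, Phys. Rev. A **71**, 011601(R) (2005).

[8] Y. Zhang *et al.*, arXiv:2603.08840.

[9] E. Magyari and H. Thomas, Phys. Rev. B **25**, 531 (1982).

[10] C. Qu, M. Tylutki, S. Stringari, and L. P. Pitaevskii, Phys. Rev. A **95**, 033614 (2017).

[11] A. Gallemí, L. P. Pitaevskii, S. Stringari, and A. Recati, Phys. Rev. A **100**, 023607 (2019).

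[12] A. Usui and H. Takeuchi, Phys. Rev. A **91**, 063635 (2015).

[13] K. Ihara and K. Kasamatsu, Phys. Rev. A **100**, 013630 (2019); arXiv:1904.02380.

[14] S. S. Shamailov and J. Brand, SciPost Phys. **4**, 018 (2018); arXiv:1709.00403.

[15] S. Sarker, S. E. Trullinger, and A. R. Bishop, Phys. Lett. A **59**, 255 (1976).

[16] E. A. Kuznetsov and S. K. Turitsyn, Sov. Phys. JETP **67**, 1583 (1988).

[17] A. M. Kamchatnov and L. P. Pitaevskii, Phys. Rev. Lett. **100**, 160402 (2008).

[18] R. Kress, *Linear Integral Equations*, 3rd ed. (Springer, New York, 2014), Chap. 13.

[19] *NIST Handbook of Mathematical Functions*, edited by F. W. J. Olver *et al.* (Cambridge University Press, 2010), Chap. 18.

[20] F. Rousset and N. Tzvetkov, Math. Res. Lett. **17**, 157 (2010).

[21] P. Gravejat and D. Smets, Proc. London Math. Soc. **111**, 305 (2015).

[22] A. Contreras, D. E. Pelinovsky, and M. Plum, SIAM J. Math. Anal. **50**, 810 (2018).
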